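\documentclass[10pt]{amsart}

\usepackage[margin = 1.0in]{geometry}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title[A determinant proof of the $5/8$ lower bound]{A Determinant Proof of the $5/8$ Lower Bound on the Banach--Mazur Distance to the Cross-Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Fix $\delta>0$, and let $G_m$ be the absolute convex hull of $m=\lceil(1+\delta)n\rceil$
independent standard Gaussian vectors in $\R^n$. We give a short proof of Friedland's estimate
$$
\p\left\{d_{\mathrm{BM}}(G_m,B_1^n)\ge c_\delta n^{5/8}(\log n)^{-1/8}\right\}\ge1-Ce^{-cn}.
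$$
The vectors of an inscribed basis are replaced by random averages of generators. The
determinant of these averages is then estimated by the formula ``base times height'' and one
$\chi^2$ tail bound. A further step, not needed for this estimate, raises the lower bound to
$c_\delta n^{2/3}(\log n)^{-1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

The Banach--Mazur distance $d_{\mathrm{BM}}(K,L)$ between two origin-symmetric convex bodies in
$\R^n$ is the least $\rho\ge1$ such that
$$
XL\subset K\subset\rho XL
$$
for some $X\in GL(n)$. We are concerned with the distance to the cross-polytope
$B_1^n=\conv\{\pm e_1,\ldots,\pm e_n\}$ and with its largest value
$$
R_1(n)=\sup_K d_{\mathrm{BM}}(K,B_1^n).
$$
Using random polytopes of Gluskin type, Szarek \cite{Szarek} proved
$R_1(n)\ge c\sqrt n\log n$. Up to logarithmic factors, the exponent was raised to $5/9$ by
Tikhomirov \cite{Tikhomirov}, to $4/7$ by Friedland \cite{Friedland47}, and to $5/8$
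independently by Friedland \cite{Friedland58} and Hmadi \cite{Hmadi}. In the other direction,
Friedland, Naor and Youssef \cite{FNY} showed that $R_1(n)\le Cn^{2/3}$. Friedland
\cite{Friedland23} has since obtained the lower bound $cn^{2/3}(\log n)^{-5/6}$ for Gaussian
polytopes with $2n$ generators. That proof is considerably longer than the one in
\cite{Friedland58}; it combines a variational sparsification theorem with a uniform perturbation
theorem for Gaussian matrices.

Let $g_1,\ldots,g_m$ be independent standard Gaussian vectors in $\R^n$, and put
$$
\Gamma=[g_1\cdots g_m],
\quad
G_m=\Gamma B_1^m=\conv\{\pm g_1,\ldots,\pm g_m\}.
$$
Our purpose is to give a short proof of the main theorem of \cite{Friedland58}.

\begin{theorem}[Friedland's $5/8$ bound] \label{thm:main}
Given $\delta>0$, one can find $c_\delta>0$ and $n_0(\delta)$ such that, for $n\ge n_0(\delta)$
and $m=\lceil(1+\delta)n\rceil$,
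$$
\p\left\{d_{\mathrm{BM}}(G_m,B_1^n)\ge c_\delta n^{5/8}(\log n)^{-1/8}\right\}\ge1-3e^{-n/2}.
$$
In particular, $R_1(n)\ge cn^{5/8}(\log n)^{-1/8}$ for large $n$, with $c>0$ universal.
\end{theorem}

The proof is complete at the end of Section~\ref{sec:sampling}. Section~\ref{sec:twothirds} is
a supplement, in which one more step improves the logarithmic factor of \cite{Friedland23}.

\begin{theorem}[The $2/3$ bound] \label{thm:twothirds}
Theorem~\ref{thm:main} remains true with $n^{2/3}(\log n)^{-1/2}$ in place of
$n^{5/8}(\log n)^{-1/8}$.
\end{theorem}

From now on $m=\lceil(1+\delta)n\rceil$, and $n$ is large in terms of $\delta$. We write
$[n]=\{1,\ldots,n\}$ and use natural logarithms.

The distance is bounded below by a multiple of the total length $\beta$ of the basis dual to an
inscribed basis $x_1,\ldots,x_n$. To estimate $\beta$, we replace each $x_i$ by a random average
$z_i$ of signed generators, with mean $x_i$, using at most $N$ samples in all. This cannot
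decrease the mean square of the determinant. On the other hand, there are so few possible
outcomes that, for $k^2\ge N\log n$, the last $k$ heights of the parallelepiped spanned by the
$z_i$ have geometric mean at most $4\sqrt k$ in every one of them. Estimating the remaining base
in terms of the dual basis gives
$$
1\le\left(\frac{16k\beta^2}{n^2}\right)^k\exp\left(\frac{18m\beta^2}{N}\right),
$$
and Theorem~\ref{thm:main} follows on taking $k\asymp n^{3/4}(\log n)^{1/4}$.

Three ideas are taken from \cite{Friedland58}: the reduction to $\beta$, the choice of the $k$
shortest dual vectors, and the balance between a failure probability $e^{-ck^2}$ and the number
of sparse coefficient matrices. Probabilities of this order already appear in \cite{Szarek}. The
sampling is Maurey's empirical method \cite{Pisier}, which was applied to this problem in a
different way in \cite{Friedland47}. Averaging Gram determinants is a familiar device in
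randomized rounding; see, for instance, \cite{Nikolov}. The new point is the comparison of
determinants. The rounding error has mean zero, so only its variance enters, and it need not be
controlled uniformly in quotients. This removes the exact quantization, both compression
results and the trace estimate of \cite{Friedland58}.

\section{The reduction to the dual basis} \label{sec:reduction}

An \emph{inscribed basis} is an invertible matrix $X=[x_1\cdots x_n]$ whose columns lie in
$G_m$. The rows $v_1,\ldots,v_n$ of $X^{-1}$ form the dual basis, and we set
$$
\beta(X)=\sum_{i=1}^n\norm{v_i}_2.
$$
The next lemma is the reduction in \cite[Section~2]{Friedland58}, and \eqref{eq:kashin} below is
the Gaussian form of Kashin's theorem \cite{Kashin}. We include the proof. It uses two standard
facts: $S^{n-1}$ has an $\varepsilon$-net with at most $(1+2/\varepsilon)^n$ points, and, by
\cite[Theorem~II.13]{DavidsonSzarek},
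\begin{align} \label{eq:operator}
\p\{\norm{\Gamma}_{\mathrm{op}}>\sqrt m+\sqrt n+\tau\}\le e^{-\tau^2/2}
\quad(\tau>0).
\end{align}

\begin{lemma}[Reduction to the dual basis] \label{lem:reduction}
Let $a=\frac15\,100^{-1/\delta}$. With probability at least $1-2e^{-n/2}$,
$$
\norm{\Gamma}_{\mathrm{op}}\le3\sqrt m
\quad\text{and}\quad
d_{\mathrm{BM}}(G_m,B_1^n)\ge a\inf_X\beta(X),
$$
where $X$ ranges over the inscribed bases.
\end{lemma}

\begin{proof}
By \eqref{eq:operator}, the first bound fails with probability at most $e^{-n/2}$. For a fixed
unit vector $u$, the density of $\Gamma^*u$ is at most $(2\pi)^{-m/2}$, so
$$
\p\{\norm{\Gamma^*u}_1\le2am\}\le(2\pi)^{-m/2}\frac{(4am)^m}{m!}\le(5a)^m.
$$
Take an $a/3$-net of $S^{n-1}$ with at most $(7/a)^n$ points. Outside an event of probability
$(7/a)^n(5a)^m\le(35(5a)^\delta)^n\le e^{-n}$, all its points satisfy $\norm{\Gamma^*u}_1>2am$.
When $\norm{\Gamma}_{\mathrm{op}}\le3\sqrt m$, the function $u\mapsto\norm{\Gamma^*u}_1$ is
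$3m$-Lipschitz, and therefore
\begin{align} \label{eq:kashin}
\norm{\Gamma^*u}_1\ge am\norm{u}_2\quad(u\in\R^n).
\end{align}
In particular, $G_m$ has nonempty interior. If $XB_1^n\subset G_m\subset\rho XB_1^n$, then $X$ is
an inscribed basis and
$$
\rho\ge\frac1m\sum_{j=1}^m\norm{X^{-1}g_j}_1=\frac1m\sum_{i=1}^n\norm{\Gamma^*v_i}_1\ge a\beta(X).
\qedhere
$$
\end{proof}

\section{A simultaneous Gaussian volume estimate} \label{sec:gaussian}

For a list $y=(y_1,\ldots,y_p)$ of vectors, let $\vol(y)$ be the $p$-dimensional volume of the
parallelepiped they span, with $\vol(\emptyset)=1$. It does not depend on the order of the list.
If $P_y$ is the orthogonal projection onto $\{y_1,\ldots,y_p\}^\perp$, then
\begin{align} \label{eq:height}
\vol(y,u)=\vol(y)\norm{P_yu}_2.
\end{align}

Call a list $b_1,\ldots,b_p\in\R^m$, $p\le n$, \emph{$N$-admissible} if each $b_i$ is an average
of $s_i\ge1$ vectors from $\{\pm e_1,\ldots,\pm e_m\}$, not necessarily distinct, and
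$\sum_is_i\le N$. We use the same term for its image $\Gamma b_1,\ldots,\Gamma b_p$.
Theorem~\ref{thm:main} needs only the case $p=n$, $t=d$ of the following lemma.

\begin{lemma}[The last heights] \label{lem:heights}
Let $N\ge2n$ be an integer. With probability at least $1-e^{-n}$, every $N$-admissible list
$y_1,\ldots,y_p\in\R^n$ satisfies
\begin{align} \label{eq:heights}
\vol(y_1,\ldots,y_p)^2\le(16d)^t\vol(y_1,\ldots,y_{p-t})^2
\end{align}
whenever $1\le t\le p$, $d=n-p+t$ and $td\ge N\log n$.
\end{lemma}

\begin{proof}
Fix $t$ and an admissible list $b_1,\ldots,b_p$, and put $y_i=\Gamma b_i$. If the $b_i$ are
linearly dependent, the left side of \eqref{eq:heights} is zero. Otherwise, since
$\norm{b_i}_2\le1$, Gram--Schmidt orthonormalization of the $b_i$ can only increase the ratio of
the two volumes. We may thus assume that the $y_i$ are independent standard Gaussian vectors.

Let $P$ be the orthogonal projection onto $\{y_1,\ldots,y_{p-t}\}^\perp$, which almost surely has
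rank $d$. Then $Q=\sum_{i>p-t}\norm{Py_i}_2^2$ has the $\chi^2_{td}$ distribution. By
\eqref{eq:height} and the arithmetic--geometric mean inequality, the squared ratio of the volumes
is at most $\prod_{i>p-t}\norm{Py_i}_2^2\le(Q/t)^t$. Hence \eqref{eq:heights} fails with
probability at most
$$
\p\{Q>16td\}\le e^{-4td}\,\E e^{Q/4}=e^{-4td}2^{td/2}\le n^{-7N/2}.
$$
An admissible list in $\R^m$ is determined by at most $N$ triples $(i,j,\pm)$, so there are at
most $(2mn+1)^N\le n^{3N}$ such lists. A union bound over these and over $t$ gives the failure
probability $n^{1-N/2}\le e^{-n}$.
\end{proof}

\section{Weighted sampling and the proof of the theorem} \label{sec:sampling}

Fix an integer $N\ge2n$, a realization of $\Gamma$ with $\norm{\Gamma}_{\mathrm{op}}\le3\sqrt m$,
and an inscribed basis $X$. Put $\beta=\beta(X)$ and $w_i=\norm{v_i}_2$, and order the basis so
that $w_1\ge\cdots\ge w_n$. By the arithmetic--geometric mean inequality,
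\begin{align} \label{eq:shortest}
\prod_{i>n-k}w_i\le(\beta/n)^k\quad(1\le k\le n).
\end{align}
We allot samples in proportion to the $w_i$. With $s_i=\lceil Nw_i/(2\beta)\rceil$,
\begin{align} \label{eq:allot}
\sum_{i=1}^ns_i\le\frac N2+n\le N,
\quad
\sum_{i=1}^n\frac{w_i^2}{s_i}\le\frac{2\beta^2}{N}.
\end{align}
Since $x_i\in G_m$, there is a random vector $h_i$ with values in $\{\pm g_1,\ldots,\pm g_m\}$ and
mean $x_i$. Let $z_i$ be the average of $s_i$ copies of $h_i$, where the $h_i$ and all their
copies are independent. Every outcome $z_1,\ldots,z_n$ is $N$-admissible. Below, $\E$ refers to
this sampling alone, and $x_T,z_T,h_T$ denote the sublists indexed by $T\subset[n]$.

\begin{lemma}[Sampled volumes] \label{lem:sampling}
For every $T\subset[n]$,
$$
\vol(x_T)^2\le\E\vol(z_T)^2\le(\det X)^2\exp\left(\frac{18m\beta^2}{N}\right)\prod_{i\notin T}w_i^2.
$$
\end{lemma}

\begin{proof}
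For any fixed list $y$,
$$
\E\norm{P_yz_i}_2^2=\norm{P_yx_i}_2^2+s_i^{-1}\left(\E\norm{P_yh_i}_2^2-\norm{P_yx_i}_2^2\right),
$$
and the bracket is a variance. Multiplying by $\vol(y)^2$, we obtain
\begin{align} \label{eq:onestep}
\vol(y,x_i)^2\le\E\vol(y,z_i)^2\le\vol(y,x_i)^2+s_i^{-1}\,\E\vol(y,h_i)^2.
\end{align}
Apply \eqref{eq:onestep} to each $i\in T$ in turn, conditioning on the other vectors. This gives
the lower bound of the lemma, and also
\begin{align} \label{eq:expansion}
\E\vol(z_T)^2\le\sum_{S\subset T}\E\vol(x_{T\setminus S},h_S)^2\prod_{i\in S}s_i^{-1}.
\end{align}

The vector $v_i$ is orthogonal to every $x_j$ with $j\ne i$, and $\langle x_i,v_i\rangle=1$. Thus
$x_i$ is at distance at least $1/w_i$ from the span of the other basis vectors. Completing
$x_{T\setminus S}$ to the whole basis, one vector at a time, shows that
$\vol(x_{T\setminus S})\le|\det X|\prod_{i\notin T\setminus S}w_i$. As $\norm{h_i}_2^2\le9m$,
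\begin{align} \label{eq:crude}
\vol(x_{T\setminus S},h_S)^2\le(9m)^{|S|}(\det X)^2\prod_{i\notin T\setminus S}w_i^2.
\end{align}
Substituting in \eqref{eq:expansion}, we find
$$
\E\vol(z_T)^2\le(\det X)^2\prod_{i\notin T}w_i^2\prod_{i\in T}\left(1+\frac{9mw_i^2}{s_i}\right),
$$
and \eqref{eq:allot} bounds the last product by $\exp(18m\beta^2/N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take
$$
k=\left\lceil n^{3/4}(\log n)^{1/4}\right\rceil,
\quad
N=\left\lfloor k^2/\log n\right\rfloor,
$$
so that $k\le n$, $N\ge2n$ and $k^2\ge N\log n$. With probability at least $1-3e^{-n/2}$, the
conclusions of Lemmas~\ref{lem:reduction} and~\ref{lem:heights} both hold. Fix such a $\Gamma$
and any inscribed basis $X$, and sample as above. The lower bound in Lemma~\ref{lem:sampling},
followed by \eqref{eq:heights} with $p=n$ and $t=d=k$, gives
\begin{align} \label{eq:chain}
(\det X)^2\le\E\vol(z_{[n]})^2\le(16k)^k\,\E\vol(z_{[n-k]})^2.
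\end{align}
Now apply the upper bound in Lemma~\ref{lem:sampling} and \eqref{eq:shortest}, and cancel
$(\det X)^2$:
$$
1\le\left(\frac{16k\beta^2}{n^2}\right)^k\exp\left(\frac{18m\beta^2}{N}\right).
$$
Either $16k\beta^2/n^2\ge1/e$ or $18m\beta^2/N\ge k$. Therefore
$$
\beta^2\ge\min\left\{\frac{n^2}{16ek},\frac{kN}{18m}\right\}
\ge\frac{c}{1+\delta}\,n^{5/4}(\log n)^{-1/4}
$$
with $c>0$ universal. Since $X$ was arbitrary, Lemma~\ref{lem:reduction} gives the bound on the
distance. The case $\delta=1$ gives the bound on $R_1(n)$.
\end{proof}

\section{The exponent $2/3$} \label{sec:twothirds}

The estimate \eqref{eq:crude} uses only the lengths of the generators. For large sets $S$,
Lemma~\ref{lem:heights} does better, and it allows those terms of \eqref{eq:expansion} to be
absorbed into the left side.

\begin{proof}[Proof of Theorem~\ref{thm:twothirds}]
This time take
$$
k=\left\lceil n^{2/3}\log n\right\rceil,
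\quad
N=\left\lfloor k^2/(\log n)^2\right\rfloor.
$$
Again fix $\Gamma$ satisfying the conclusions of Lemmas~\ref{lem:reduction}
and~\ref{lem:heights}, and sample an arbitrary inscribed basis $X$. It suffices to show that
$$
\beta^2\ge\min\left\{\frac{N}{1500\log n},\frac{n^2}{16e^2k}\right\},
$$
because both quantities are of order $n^{4/3}/\log n$. Suppose that $\beta^2\le N/(1500\log n)$.
By \eqref{eq:allot}, the numbers $\theta_i=w_i^2/s_i$ have sum $\eta\le1/(750\log n)$. Put
$$
D(T)=(\det X)^2\prod_{i\notin T}w_i^2,
\quad
F(T)=\frac{\E\vol(z_T)^2}{D(T)}.
$$
Choose $T\subset[n-k]$ maximizing $e^{|T|}F(T)$, and let $q=n-|T|\ge k$. After division by
$D(T)$, inequality \eqref{eq:expansion} reads
$$
F(T)\le\sum_{S\subset T}A_S\prod_{i\in S}\theta_i,
\quad
A_S=\frac{\E\vol(x_{T\setminus S},h_S)^2}{D(T\setminus S)}.
$$

Let $|S|=t$. By \eqref{eq:crude}, we always have $A_S\le(9m)^t$. If $t\ge q/\log n$, use the
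left inequality in \eqref{eq:onestep} to replace $x_{T\setminus S}$ by $z_{T\setminus S}$. The
list $(z_{T\setminus S},h_S)$ is $N$-admissible, and $t(q+t)\ge k^2/\log n\ge N\log n$. Hence
\eqref{eq:heights}, with $d=q+t\le2t\log n$, and the choice of $T$ give
$$
A_S\le(16(q+t))^tF(T\setminus S)\le(32et\log n)^tF(T).
$$
Since $\sum_{|S|=t}\prod_{i\in S}\theta_i\le\eta^t/t!$ and $t!\ge(t/e)^t$, it follows that
$$
F(T)\le\sum_{0\le t<q/\log n}\frac{(9m\eta)^t}{t!}+F(T)\sum_{t\ge1}(32e^2\eta\log n)^t.
$$
For large $n$ we have $9m\eta\le n$, so the first sum is at most $en^{q/\log n}=e^{q+1}$. The
second is at most $1/2$, as $32e^2/750<1/3$. Thus $F(T)\le e^{q+2}$, and by the choice of $T$,
$$
F([n-k])\le e^{k-q}F(T)\le e^{k+2}\le e^{2k}.
$$
Finally, \eqref{eq:chain} still holds because $k^2\ge N\log n$. Together with
\eqref{eq:shortest}, it gives
$$
1\le\left(\frac{16k\beta^2}{n^2}\right)^kF([n-k])\le\left(\frac{16e^2k\beta^2}{n^2}\right)^k,
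$$
that is, $\beta^2\ge n^2/(16e^2k)$.
\end{proof}

\end{document}
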